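# Dynamic pitchfork bifurcation of an infinite lattice at fixed noise intensity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider infinitely many diffusively coupled pitchfork systems on $\mathbb Z^d$, with additive noise of intensity $\sigma$ and a parameter drifting at speed $\varepsilon$. The intensity is small but stays fixed as $\varepsilon\to0$, so that the system crosses the critical point of a phase transition. For $d\ge13$ we prove the Kibble–Zurek scaling laws. Susceptibility and correlation length keep their equilibrium orders of magnitude until a time $\sqrt\varepsilon$ before the critical point, and then saturate at orders $\varepsilon^{-1/2}$ and $\varepsilon^{-1/4}$. We also prove that order appears only after a delay $\sqrt{\theta\varepsilon|\log\varepsilon|}$, where $\theta$ is close to $(d-4)/4$. The main tool is a bound on the linear response near the critical point, uniform in the initial condition.

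*Mathematics Subject Classification.* 60H10, 82C27 (primary), 37H20, 60K35 (secondary).

## 1 Introduction

The simplest model of a system driven slowly through a symmetry-breaking instability is

$$dx_t=\frac1\varepsilon(tx_t-x_t^3)\,dt+\frac{\sigma}{\sqrt\varepsilon}\,dW_t. \tag{1.1}$$

Berglund and Gentz [3] described its paths for $\sigma\ll\sqrt\varepsilon$. Their squared spread grows like $\sigma^2/|t|$ until $t=-\sqrt\varepsilon$, and remains of order $\sigma^2/\sqrt\varepsilon$ until $t=\sqrt\varepsilon$. They leave for one of the branches $\pm\sqrt t$ within a time of order $\sqrt{\varepsilon|\log\sigma|}$.

In a ferromagnet, which is one of the motivations in [3], there are many coupled units. The noise acting on each unit is set by the temperature and does not decrease when the experiment is run more slowly. This leads to the equation

$$dX_t(x)=\frac1\varepsilon\big[\Delta X_t(x)+\lambda(t)X_t(x)-X_t(x)^3\big]dt+\frac\sigma{\sqrt\varepsilon}\,dW_t(x),\qquad x\in\mathbb Z^d, \tag{1.2}$$

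with $\sigma$ *fixed* and $\varepsilon\to0$. It is model A of critical dynamics [14]. The noise moves the bifurcation to a critical point $\lambda_c(\sigma)$. One cannot linearize around $X=0$, since the cubic term changes growth rates by an amount of order $\sigma^2$, while they must be known to accuracy $\sqrt\varepsilon$.

Kibble [16] and Zurek [21] predicted what happens in such a passage. With mean-field exponents, the system should fall out of equilibrium at distance $\sqrt\varepsilon$ from $\lambda_c$, with a frozen correlation length $\varepsilon^{-1/4}$. This picture is supported by simulations, for instance [17]. Linearized calculations predict an additional logarithmic delay before order appears [18, 7].

The closest rigorous results we know of are of three kinds.

- Slow passage through a pitchfork was studied for a stochastic PDE on a fixed torus, with weak noise, in [4].
- Escape from a homogeneous state and its fluctuations are understood for Kac interactions in the mean-field limit [8], and for the Allen–Cahn equation with random data and no driving noise [12, 20].
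- At fixed temperature, the equilibrium exponents are known for $d>4$ [1, 11, 10]. For the dynamics with a constant parameter, there are log-Sobolev inequalities up to the critical point and, for the Ising model, polynomial relaxation bounds with non-optimal exponents [2, 15].

None of these follows a system through its critical point at fixed temperature. We do this for (1.2), with $d\ge13$ and $\sigma$ small but fixed. Take $\lambda(t)=\lambda_c+t$.

- Up to time $\sqrt\varepsilon$, the susceptibility is of order $1/(|t|\vee\sqrt\varepsilon)$, and the correlation length is of the order of its square root (Theorem 2.2).
- The local magnetization stays far below the branches $\pm\sqrt t$ until a time close to $\sqrt{(d-4)\varepsilon|\log\varepsilon|/4}$. Around that time it becomes comparable to $\sqrt t$ (Theorem 2.3).

Section 2 contains the statements. Section 3 constructs $\lambda_c$ and bounds the response near it. Section 4 derives the theorems from this bound.

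## 2 Statement of results

### 2.1 Preliminaries

Throughout, $d\ge13$. The lattice Laplacian is $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$, and the $W(x)$ are independent standard Wiener processes, generating a filtration $(\mathcal F_t)$. Configurations are sequences of at most polynomial growth. In this class (1.2) has a unique solution, which is the limit of finite-volume solutions [9]. It is increasing in the initial condition.

For a translation-invariant random field $X$, the susceptibility and correlation length are

$$\chi=\frac1{\sigma^2}\sum_x\operatorname{Cov}(X(0),X(x)),\qquad \xi^2=\frac1{\sigma^2\chi}\sum_x|x|^2\operatorname{Cov}(X(0),X(x)).$$

We write $f\asymp f'$ if $f/f'$ lies between two positive constants depending only on $d$.

### 2.2 Constant parameter

**Theorem 2.1 (Critical point).** *There are $\sigma_0,\delta_0>0$, depending only on $d$, and for $0<\sigma\le\sigma_0$ a number $\lambda_c=O(\sigma^2)$, with the following property. If $\lambda\equiv\lambda_c-\delta$ and $0<\delta\le\delta_0$, then (1.2) has a unique invariant law, for which $\chi\asymp\delta^{-1}$ and $\xi\asymp\delta^{-1/2}$.*

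These exponents are known. The purpose of the theorem is to identify our $\lambda_c$. The $\varphi^4$ Gibbs state with zero boundary conditions is invariant [9], and its susceptibility increases with $\lambda$ by Griffiths' inequality. Hence $\lambda_c$ is the usual critical point.

### 2.3 Pitchfork bifurcation

Let $\lambda(t)=\lambda_c+t$. We start at a time $t_0\in[-\delta_0,0)$ from an arbitrary constant configuration, and set

$$\zeta(t)=\frac1{|t|\vee\sqrt\varepsilon}.$$

**Theorem 2.2 (Kibble–Zurek scaling).** *Fix $0<\sigma\le\sigma_0$. For all sufficiently small $\varepsilon$ and all $t\in[t_0/2,\sqrt\varepsilon]$, the field $X_t$ satisfies*

$$\chi(t)\asymp\zeta(t),\qquad \xi(t)\asymp\sqrt{\zeta(t)},\qquad |\mathbb EX_t(0)|\le e^{-t_0^2/8\varepsilon}.$$

*In particular, $\xi(0)\asymp\varepsilon^{-1/4}$.*

A single coordinate fluctuates by an amount of order $\sigma$, so order can only be seen in averages. Let $\bar X_t$ be the average of $X_t$ over a cube of side $L=\lfloor\varepsilon^{-1/8}\rfloor$. For $\kappa\in(0,1/20]$, put

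$$\theta_*=\frac{d-4}4,\qquad t_\pm=\sqrt{(\theta_*\pm\kappa)\,\varepsilon|\log\varepsilon|}.$$

**Theorem 2.3 (Bifurcation delay).** *There are $\sigma_1,c>0$, depending only on $d$ and $\kappa$, and $C=C(d)$, such that for each fixed $0<\sigma\le\sigma_1$ and all sufficiently small $\varepsilon$:*

*(a)* $\ \mathbb P\big\{\sup_{t_0/2\le t\le t_-}|\bar X_t|\ge\varepsilon^{1/4+\kappa/8}\big\}\le\varepsilon$;

*(b)* $\ \mathbb E\bar X_t^2\le Ct$ *for all* $t\in[\sqrt\varepsilon,t_+]$;

*(c)* $\ \mathbb E\bar X_t^2\ge ct$ *for some* $t\in[t_-,t_+]$.

### 2.4 Discussion

The results can be read as follows. A cube of side $\varepsilon^{-1/4}$ behaves like one copy of (1.1), centred at $\lambda_c$, with effective noise $\sigma_{\rm eff}=\sigma\varepsilon^{d/8}$. The condition $\sigma_{\rm eff}\ll\sqrt\varepsilon$ of [3] then becomes $d>4$, and $\theta_*|\log\varepsilon|$ equals $2|\log(\sigma_{\rm eff}/\sqrt\varepsilon)|$ to leading order. Thus spatial averaging supplies the weak noise that has to be assumed for a single unit.

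We expect the theorems to hold for all $d\ge5$. The restriction $d\ge13$ comes from crude bounds on derivatives of the response. At fixed $\sigma$, the constant in the delay should differ slightly from $\theta_*$, and we only show that the difference vanishes with $\sigma$. We do not describe the domains after the delay.

## 3 The response near the critical point

### 3.1 Preliminaries

In this section, time is measured on the fast scale. With $\varphi_s=X_{\varepsilon s}/\sigma$ and $g=\sigma^2$, the equation becomes

$$d\varphi_t=(\Delta\varphi_t+\lambda(t)\varphi_t-g\varphi_t^3)\,dt+dW_t. \tag{3.1}$$

Here $\lambda(\cdot)$ is any measurable function with $|\lambda|\le1$. The *response* is the matrix solution of

$$\partial_tR(t,s)=(\Delta+\lambda(t)-3g\varphi_t^2)R(t,s),\qquad R(s,s)=I.$$

If $p_u$ is the kernel of $e^{u\Delta}$, the Feynman–Kac formula gives

$$0\le R(t,s)(x,y)\le e^{t-s}p_{t-s}(x-y). \tag{3.2}$$

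This bound justifies the differentiations and infinite sums below, by passing to the limit from finite volume. The Malliavin derivatives are $D_{r,z}\varphi_t(x)=R(t,r)(x,z)$ and

$$D_{r,z}R(t,s)(x,y)=-6g\int_{r\vee s}^t\sum_wR(t,u)(x,w)\,\varphi_u(w)\,R(u,r)(w,z)\,R(u,s)(w,y)\,du. \tag{3.3}$$

Write $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm. For $p\ge2$, the Clark–Ocone formula [19] and the Burkholder and Minkowski inequalities give

$$\|F-\mathbb E[F|\mathcal F_s]\|_p^2\le C_p\int_s^\infty\sum_z\big\|\mathbb E[D_{r,z}F|\mathcal F_r]\big\|_p^2\,dr. \tag{3.4}$$

Let $\langle u\rangle=1+u$ and $\omega(u)=1+u^{-1/2}$. By Lemma A.1, for every initial condition,

$$\mathbb E[|\varphi_u(w)|^p|\mathcal F_r]^{1/p}\le C_p\,g^{-1/2}\omega(u-r). \tag{3.5}$$

We compare responses with the kernel

$$\Phi_u(x)=\langle u\rangle^{-d/2}\big(1+|x|/\sqrt{\langle u\rangle}\big)^{-d-4}.$$

Its $\ell^1$ norm is bounded, and its $\ell^2$ norm is $O(\langle u\rangle^{-d/4})$. By Lemma A.2, $\Phi_u*\Phi_{u'}\le C_*\Phi_{u+u'}$.

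Fix $\lambda_*\in[-\frac12,\frac12]$, which will eventually be $\lambda_c$, and put $\alpha(t,s)=\int_s^t(\lambda(u)-\lambda_*)\,du$. For $\delta\in(0,\frac12]$, let $T_\delta$ be the positive solution of

$$e^{\delta T}=2\langle T\rangle^{1/400},$$

and let $T_0=\infty$. Then $T_\delta\ge1/(2\delta)$, and $e^{\delta u}\le2\langle u\rangle^{1/400}$ holds exactly for $u\le T_\delta$.

**Theorem 3.1.** *There are $A_0=A_0(d)$ and, for small $g$, a number $\lambda_*=\lambda_c=O(g)$ with the following property. Let $0<\eta\le1/3200$, $p\ge10$ and $g\le g_0(d,\eta,p)$. If $|\lambda-\lambda_c|\le\delta\le\frac12$ on $[s,t]$ and $t-s\le T_\delta$, then for every deterministic $\varphi_s$,*

$$\|R(t,s)(x,y)\|_p\le A_0\langle t-s\rangle^\eta e^{\alpha(t,s)+\eta\delta(t-s)}\,\Phi_{t-s}(x-y). \tag{3.6}$$

The proof is an induction on the length of the time interval. Let $\gamma=1/40$, and let $A=A(d)$ be a constant fixed in Section 3.5. The induction hypothesis is the following.

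> $H(T,\delta)$: whenever $|\lambda-\lambda_*|\le\delta$ and $t-s\le T$, and for every deterministic $\varphi_s$, one has $\|R(t,s)(x,y)\|_{10}\le A\langle t-s\rangle^\gamma\Phi_{t-s}(x-y)$.

By the Markov property, this bound also holds conditionally on $\mathcal F_r$ for $r\le s$. Moreover, bounds of this type over consecutive intervals can be convolved.

The symbol $\lesssim$ hides constants depending only on $d$, $A$ and the moment orders in the estimate. Constants $C_d$ depend on $d$ and *not* on $A$. We take $g$ small in terms of $d$, $A$, $\eta$ and the finitely many moment orders used.

**Lemma 3.2.** *Assume $H(T,\delta)$ and $\ell=t-r\le T$. Let $U(f)=\mathbb E[\varphi_t(x)|\varphi_r=f]$, and let $U^*$ be the same function for $\lambda\equiv\lambda_*$. With suprema taken over $f$,*

$$\sum_y\sup|\partial_y\partial_zU|\lesssim\sqrt g\,\langle\ell\rangle^{1+3\gamma}\Phi_\ell(x-z),$$

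$$\sum_{y,y'}\sup|\partial_y\partial_{y'}\partial_zU|\lesssim g\langle\ell\rangle^{2+5\gamma}\Phi_\ell(x-z),\qquad \sup|\partial_zU-\partial_zU^*|\lesssim\delta\langle\ell\rangle^{2+5\gamma}\Phi_\ell(x-z).$$

*The $\ell^2$ norms in $z$ of these bounds are $\lesssim\sqrt g\langle\ell\rangle^{-2}$, $g\langle\ell\rangle^{-9/8}$ and $\delta\langle\ell\rangle^{-9/8}$ respectively.*

*Proof.* We have $\partial_zU=\mathbb ER(t,r)(x,z)$. As in (3.3), one more derivative gives a time integral of three responses and a factor $g\varphi$. Two more derivatives give either one integral of four responses with a factor $g$, or two integrals of five responses with two factors $g\varphi$.

For the last bound, differentiate along the segment from $\lambda_*$ to $\lambda(\cdot)$. Then $\dot R=\int R(\dot\lambda-6g\varphi\dot\varphi)R$ and $\dot\varphi=\int R\dot\lambda\varphi$, with $|\dot\lambda|\le\delta$.

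Each term has at most seven random factors, so Hölder's inequality, $H(T,\delta)$ and (3.5) apply. The responses linking $z$ to $x$ convolve to $\Phi_\ell(x-z)$, and the others are summed in $\ell^1$. Each response costs $\langle\ell\rangle^\gamma$, each time integral costs $\langle\ell\rangle$, and each $\varphi$ costs $g^{-1/2}$. The last assertion uses $d/4\ge13/4$. ∎

We shall also use the following absorption rule. Suppose that $f>0$ satisfies $f(r)\le\langle t-r\rangle^{9/8}f(t)$ for $r\le t$, and that $e\ge0$ is bounded. Then, for small $g$,

$$e(t)\le f(t)+C\sqrt g\Big(\int_0^t\langle t-r\rangle^{-4}e(r)^2dr\Big)^{1/2}\ \ \forall t\le T\quad\Longrightarrow\quad e\le2f. \tag{3.7}$$

This follows by considering $\sup e/f$.

### 3.2 Fluctuations of the response

The response is the partition function of a directed polymer in the environment $\varphi^2$. We show that it stays close to its mean, as for polymers in weak disorder [6].

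Fix a final time $t$, a bounded vector $b$ and a bounded deterministic source $j$. The associated *adjoint field* is

$$Y_s=\mathbb E\Big[R(t,s)^{\top}b+\int_s^tR(u,s)^{\top}j_u\,du\ \Big|\ \mathcal F_s\Big].$$

Unless stated otherwise, $j=0$. The mean $\bar Y=\mathbb EY$ solves

$$-\partial_s\bar Y_s=(\Delta+\lambda)\bar Y_s-3g\,\mathbb E[\varphi_s^2Y_s]+j_s,\qquad\bar Y_t=b. \tag{3.8}$$

Define

$$k_u=\omega(u)\langle u\rangle^{-27/10}\Phi_u,\qquad k'_u=\omega(u)\langle u\rangle^{-3/2}\Phi_u,\qquad(k\star f)_s=\int_s^tk_{u-s}*f_u\,du.$$

Both kernels are integrable in space-time. The space-time convolution of $k$ with itself is $\lesssim k$, and that of $k'$ with either kernel is $\lesssim k'$.

**Lemma 3.3.** *Assume $H(T,\delta)$. Let $\varphi,\varphi'$ solve (3.1) with the same noise and the same $\lambda(\cdot)$, from deterministic data at times in $[t-T,0]$. Let $p\ge2$ and $0\le s\le t$.*

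*(a) Every adjoint field of $\varphi$ satisfies $\|Y_s-\bar Y_s\|_p\lesssim\sqrt g\,(k\star|\bar Y|)_s$ at each site.*

*(b) Let $\beta$ be nonincreasing, with $\beta(0)\ge1$ and $\langle u\rangle^{9/8}\beta(u)$ nondecreasing. Suppose $\sqrt g\|\varphi_u(w)-\varphi_u'(w)\|_{2p}\le\beta(u)$ for $u\ge1$ and all $w$. If $Y,Y'$ are adjoint fields of $\varphi,\varphi'$ with the same mean, then*

$$\|Y_s-Y'_s\|_p\lesssim\sqrt g\,\beta(s)\,(k'\star|\bar Y|)_s.$$

*Proof.*

1. For $r\le s$, formula (3.3) gives
$$\mathbb E[D_{r,z}Y_s(y)|\mathcal F_r]=-6\int_s^t\sum_w\mathbb E[\Gamma\,Y_u(w)|\mathcal F_r]\,du,$$
where $\Gamma=g\varphi_u(w)R(u,r)(w,z)R(u,s)(w,y)$. By the conditional Hölder inequality, the $L^p$ norm of each summand is
$$\lesssim\sqrt g\,\omega(u-r)\langle u-r\rangle^\gamma\Phi_{u-r}(w-z)\,\langle u-s\rangle^\gamma\Phi_{u-s}(w-y)\,\|Y_u(w)\|_p. \tag{3.9}$$
No higher moment of $Y$ appears here. This is why $H$ is required for all initial conditions.

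2. In $L^2$ over $r\le s$ and $z$, the factors depending on $(r,z)$ have norm $\lesssim\omega(u-s)\langle u-s\rangle^{\gamma+1/2-d/4}$. We have $d/4-1/2-2\gamma\ge27/10$. Hence (3.4) and Minkowski's inequality give
$$\|Y-\bar Y\|_p\lesssim\sqrt g\,k\star\big(|\bar Y|+\|Y-\bar Y\|_p\big).$$
Iterating proves (a).

3. The difference $Y_s-Y_s'$ is centred, so we can again apply (3.4). If $r<1\vee s/2$, then $1\le\beta(s)\langle s\rangle^{9/8}\lesssim\beta(s)\langle u-r\rangle^{9/8}$. In this case we bound the two terms separately by (3.9) and insert this factor.

4. If $r\ge1\vee s/2$, then $\beta\lesssim\beta(s)$ on $[r,t]$. Write $\Gamma Y-\Gamma'Y'=\Gamma(Y-Y')+(\Gamma-\Gamma')Y'$. Telescope the three factors of $\Gamma$, using
$$R-R'=-3g\int R\,(\varphi+\varphi')(\varphi-\varphi')\,R'.$$
In each term, put $(\varphi-\varphi')Y'$ in conditional $L^2$ and the other factors, of which there are at most five, in conditional $L^{10}$. We obtain (3.9) with $\|Y'\|_{2p}$ in place of $\|Y\|_p$, multiplied by $\beta(s)\langle u-r\rangle^{1+\gamma}$.

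5. Since $27/10-9/8>3/2$, the computation of step 2 gives
$$\|Y_s-Y_s'\|_p\lesssim\sqrt g\,(k\star\|Y-Y'\|_p)_s+\sqrt g\,\beta(s)\big(k'\star(\|Y\|_{2p}+\|Y'\|_{2p})\big)_s.$$
Apply (a) and iterate, using that $\beta$ is nonincreasing. ∎

The next lemma treats the noise acting after time $s$. We write $\mathbf 1_x$ for the indicator of the site $x$.

**Lemma 3.4.** *Assume $H(T,\delta)$ and $t-s\le T$. Let $Y$ be the adjoint field with $b=\mathbf 1_x$, and put $n_u=(t-u)\wedge(u-s)$. Suppose that, for $s\le r\le u\le t$ and all $w$,*

$$\Big\|\mathbb E[Y_u(w)^2|\mathcal F_r]^{1/2}\,\big(\Phi_{u-r}*R(r,s)(\cdot,y)\big)(w)\Big\|_p\le M\langle n_u+u-r\rangle^{2\gamma}\Phi_{t-u}(x-w)\Phi_{u-s}(w-y).$$

*Then $\|R(t,s)(x,y)-Y_s(y)\|_p\lesssim\sqrt g\,M\,\Phi_{t-s}(x-y)$.*

*Proof.* Write $R(u,s)=R(u,r)R(r,s)$ in (3.3), and put $\ell=u-r$. By the conditional Hölder inequality, the $L^p$ norm of $\mathbb E[D_{r,z}R(t,s)(x,y)|\mathcal F_r]$ is

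$$\lesssim\sqrt g\,M\int_r^t\omega(\ell)\langle n_u+\ell\rangle^{4\gamma}\sum_w\Phi_{t-u}(x-w)\Phi_{u-s}(w-y)\Phi_\ell(w-z)\,du.$$

By Lemma A.2, the sum over $w$ has $\ell^2$ norm in $z$ at most $C_d\Phi_{t-s}(x-y)\langle n_u+\ell\rangle^{-d/4}$. Since $n_u+\ell\ge n_r\vee\ell$, the integral has norm $\lesssim\Phi_{t-s}(x-y)\langle n_r\rangle^{-2}$. This is square integrable in $r$, and (3.4) concludes. ∎

### 3.3 The symmetric solution

Let $\psi$ solve (3.1) with $\lambda\equiv\lambda_*$ and $\psi_0=0$, and let $R^\psi$ be its response. Put $\nu_s=\lambda_*-3g\mathbb E\psi_s(0)^2$. We now close (3.8) into an equation with memory, in the spirit of Zwanzig [22].

**Lemma 3.5.** *There are kernels $\Pi_s(u)\in\ell^1(\mathbb Z^d)$, invariant under the lattice symmetries and continuous in $(s,u,\lambda_*)$, such that every adjoint field of $\psi$ satisfies*

$$-\partial_s\bar Y_s=(\Delta+\nu_s)\bar Y_s+\int_s^t\Pi_s(u-s)*\bar Y_u\,du+j_s. \tag{3.10}$$

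*If $H(T,0)$ holds, $s\le s'$ and $s'+u\le T$, then*

$$|\Pi_s(u)|\lesssim gk_u,\qquad|\Pi_s(u)-\Pi_{s'}(u)|\lesssim g\langle s\rangle^{-9/8}k'_u,\qquad|\nu_s-\nu_{s'}|\lesssim g\langle s\rangle^{-9/8}.$$

*Proof.*

1. Let $K_s=-3g\operatorname{Cov}(\psi_s^2,Y_s)$ and $N(u,s)(x)=-3g\operatorname{Cov}(\psi_s(0)^2,R^\psi(u,s)(x,0))$. The kernel $N$ is $C^1$ in $u$ with values in $\ell^1$, and $N(s,s)=0$. By definition,
$$K_s=N(t,s)*b+\int_s^tN(u,s)*j_u\,du.$$
Substituting $j$ from (3.8) and integrating by parts, we get
$$K_s=\int_s^t(\partial_u-\Delta-\nu_u)N(u,s)*\bar Y_u\,du-\int_s^tN(u,s)*K_u\,du.$$
Solving this Volterra equation by iteration defines $\Pi$ and proves (3.10).

2. Any $C^1$ function $f:[0,t]\to\ell^\infty$ is the mean of an adjoint field. Indeed, take $b=f_t$, define $j$ by (3.10), and use uniqueness for that equation.

3. The field $\psi$ is centred, so $\|\psi_s(0)\|_p\lesssim1$ by (3.4). Lemma 3.3(a) gives $|K_s|\lesssim g(k\star|f|)_s$ for every $f$ as in step 2. This proves the first bound.

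4. Let $\psi'$ start from zero at time $s-s'$. Its coefficients at time $s$ are $\nu_{s'}$ and $\Pi_{s'}$. The difference $\psi-\psi'$ is centred. In (3.4) for $\psi_u-\psi'_u$, negative times contribute $\lesssim\langle u\rangle^{-2}$ to the norm, by $H$. Positive times are controlled by the first bound of Lemma 3.2. Thus (3.7) yields
$$\|\psi_u(0)-\psi_u'(0)\|_4\lesssim\langle u\rangle^{-9/8},$$
which proves the third bound.

5. Take adjoint fields of $\psi$ and $\psi'$ with the same mean $f$. Step 4 and both parts of Lemma 3.3 give $|K_s-K_s'|\lesssim g\langle s\rangle^{-9/8}(k'\star|f|)_s$. This proves the second bound. ∎

The effective growth rate at time scale $T$ is

$$\mu_T=\nu_T+\int_0^T\sum_x\Pi_T(u)(x)\,du.$$

It is continuous in $\lambda_*$. By Lemma 3.5,

$$H(4T,0)\ \Longrightarrow\ |\mu_{2T}-\mu_T|\lesssim gT^{-9/8}\qquad(T\ge1). \tag{3.11}$$

**Proposition 3.6.** *There is $c_0=c_0(d)\in(0,\frac14]$ such that the following holds. If $T\ge1$, $H(2T,0)$ holds and $|\mu_T|\le c_0/T$, then for $0\le s\le t\le T$:*

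*(a) $\mathbb ER^\psi(t,s)(x,y)\le C_d\Phi_{t-s}(x-y)$ and $\frac12\le\sum_x\mathbb ER^\psi(t,s)(x,y)\le2$;*

*(b) $\|R^\psi(t,s)(x,y)\|_4\lesssim\Phi_{t-s}(x-y)$;*

*(c) if $x\sim x'$ and $b=\mathbf 1_x-\mathbf 1_{x'}$, then $\sum_y\|Y_s(y)\|_2\lesssim\langle t-s\rangle^{-1/2}$.*

*Proof.*

1. Apply Lemma A.3 to $\nu_T$ and $\Pi_T$. It provides a heat kernel $q_u=p_{au}$ and an error kernel $E_u$. Duhamel's formula turns (3.10) into
$$\bar Y_s=q_{t-s}*b+(E\star\bar Y)_s+(q\star\Xi)_s, \tag{3.12}$$
where $\Xi$ collects the terms with $\nu_s-\nu_T$ and $\Pi_s-\Pi_T$. We have
$$|E_u|\le\Big(\frac{C_dc_0}T+Cg\langle u\rangle^{-3/2}\Big)\Phi_u,\qquad|\Xi_s|\lesssim g\langle s\rangle^{-9/8}\big(|\bar Y|+k'\star|\bar Y|\big)_s.$$

2. Set $i=0$ if $b=\mathbf 1_x$, and $i=\frac12$ if $b=\mathbf 1_x-\mathbf 1_{x'}$. Let $M$ be the supremum of $|\bar Y_s(y)|\langle t-s\rangle^i/\Phi_{t-s}(x-y)$. It is finite by (3.2), and (3.12) gives
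$$M\le C_d+(C_dc_0+Cg)M.$$
Hence $M\le2C_d$ for small $c_0$ and $g$. Summing (3.12) over $y$ shows that the total mass in (a) is within $(C_dc_0+Cg)M$ of $1$. This proves (a). Lemma 3.3(a) gives (c), and also $\|Y_s(y)\|_8\lesssim\Phi_{t-s}(x-y)$ for $b=\mathbf 1_x$.

3. Let $M'$ be the best constant in (b). We check the assumption of Lemma 3.4 with $p=4$. If $n_u=t-u$, bound $Y_u$ almost surely by $H$, and $R^\psi(r,s)$ by the definition of $M'$. If $n_u=u-s$, use the Cauchy–Schwarz inequality, step 2 for $\|Y_u\|_8$, and $H$ for $\|R^\psi(r,s)\|_8$. The lemma gives $M'\le C+C\sqrt g(M'+1)$, which proves (b). ∎

### 3.4 Arbitrary initial conditions

In this subsection we assume $1\le T\le T_\delta$, the hypothesis $H(T,\delta)$, and the conclusions of Proposition 3.6 up to time $T$.

Let $\varphi^\pm$ solve (3.1) with $|\lambda-\lambda_*|\le\delta$ and initial data $\pm\varphi_0$, driven by the same noise as $\psi$. Put

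$$h=\tfrac12(\varphi^++\varphi^-),\qquad v=\tfrac12(\varphi^+-\varphi^-),\qquad\varrho(t)=\delta+\langle t\rangle^{-1}.$$

The map $W\mapsto-W$ sends $\varphi^\pm$ to $-\varphi^\mp$. It therefore changes the signs of $h$ and $\psi$, fixes $v$, and exchanges the responses $R^\pm$. In particular $h$ is centred, and $\|h_t(x)\|_p\lesssim1$ by (3.4).

**Lemma 3.7.** *Uniformly in $\varphi_0$, $x$ and $t\le T$:*

*(a) $\|h_t(x)-\psi_t(x)\|_p\lesssim\varrho(t)$;*

*(b) $\sqrt g\,\|v_t(x)\|_{2p}\lesssim\varrho(t)^{1/2}$ for $t\ge1$;*

*(c) $\sqrt g\,|\mathbb Ev_t(x)-\mathbb Ev_t(x')|\lesssim\varrho(t)$ for $t\ge3$ and $x\sim x'$.*

*Proof.* We may take $p\ge4$.

1. Suppose that (b) holds with a constant $B\ge1$ up to time $t$. The Clark–Ocone integrand of the centred variable $h_t(x)-\psi_t(x)$ is
$$\tfrac12\big[\partial_zU(h_r+v_r)+\partial_zU(h_r-v_r)\big]-\partial_zU^*(\psi_r).$$
For $r\le1$, its $\ell^2(L^p)$ norm is $\lesssim\langle t\rangle^{-3}$, by $H$. For $r\ge1$, add and subtract $\partial_zU(h_r)$ and $\partial_zU(\psi_r)$. By Lemma 3.2 the norm is
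$$\lesssim\langle t-r\rangle^{-9/8}B^2\varrho(r)+\sqrt g\,\langle t-r\rangle^{-2}\sup_y\|h_r(y)-\psi_r(y)\|_p.$$
We have $\int_0^t\langle t-r\rangle^{-9/4}\varrho(r)^2dr\lesssim\varrho(t)^2$. So (3.7) gives the first of the bounds
$$\|h_t-\psi_t\|_p\lesssim B^2\varrho(t),\qquad\|v_t-\mathbb Ev_t\|_{2p}\lesssim B\varrho(t)^{1/2}. \tag{3.13}$$
The second follows in the same way from the integrand $\frac12[\partial_zU(h_r+v_r)-\partial_zU(h_r-v_r)]$ and the first bound of Lemma 3.2.

2. Let $\varphi_0$ be a positive constant. Then $v\ge0$, all laws are translation invariant, and
$$\partial_tv=(\Delta+\lambda_*-3g\psi^2)v+\big[\lambda-\lambda_*-3g(h^2-\psi^2)-gv^2\big]v. \tag{3.14}$$
Let $Z\ge0$ be the adjoint field of $\psi$ with final time $T$ and $b\equiv1$. Then $\mathbb EZ\in[\frac12,2]$, and $\|Z\|_4\lesssim1$ by Lemma 3.3(a).

3. Put $n(t)=\sqrt g\,\mathbb E[Z_t(0)v_t(0)]$. In $n'$, the first term of (3.14) cancels against the evolution of $Z$. Jensen's inequality gives $\mathbb E[Zv^3]\ge(\mathbb E[Zv])^3/4$. As long as the assumption of step 1 holds, we therefore have
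$$n'\le\delta n-\tfrac14n^3+CgB^3\varrho^{3/2}.$$
Also $n(1)\lesssim1$, by (3.5). Suppose that $CgB^3\le1$. Since $|\varrho'|\le\varrho^2$, the function $B_1\varrho^{1/2}$ is a supersolution dominating $n(1)$, for some $B_1\ge3$ independent of $B$.

4. By (3.13), and since $\mathbb EZ\ge\frac12$, it follows that
$$\sqrt g\,\|v_t\|_{2p}\le(2B_1+C\sqrt g\,B)\,\varrho(t)^{1/2}.$$
Choose $B>2B_1+1$, large enough for (b) to hold strictly at $t=1$, and then take $g$ small. By continuity, (b) holds on $[1,T]$.

5. If $|\varphi_0|$ is bounded by a constant, monotonicity bounds $|v|$ by the field $v$ associated with that constant. General data follow by truncation and Fatou's lemma. This proves (b), and step 1 proves (a).

6. Let $s=t-1/(2\varrho(t))$. For $t\ge3$ we have $s\ge1$ and $\varrho(s)\le2\varrho(t)$. Equation (3.14) holds for all data. Apply Duhamel's formula to it on $[s,t]$, and use Proposition 3.6(c), together with (a) and (b). The left-hand side of (c) is
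$$\lesssim\langle t-s\rangle^{-1/2}\varrho(t)^{1/2}+\varrho(t)^{3/2}\int_s^t\langle t-u\rangle^{-1/2}du\lesssim\varrho(t).\qquad∎$$

The potentials of $R^\pm$ and $R^\psi$ differ by a term $6ghv$. Its size $\sqrt{g/t}$ is too large to be integrated directly. But this term is odd in the noise, so it acts only at second order.

**Proposition 3.8.** *Let $0<\eta\le1/3200$, and let $Y$ be the adjoint field of $\varphi^+$ with $b=\mathbf 1_x$ and final time $t\le T$. For $1\le s\le t$,*

$$\|Y_s(y)\|_2\lesssim\big(\langle t\rangle/\langle s\rangle\big)^\eta e^{\alpha(t,s)+\eta\delta(t-s)}\Phi_{t-s}(x-y). \tag{3.15}$$

*Moreover, (3.6) holds for $t-s\le T$, with a constant $A_0$ independent of $A$.*

*Proof.*

1. By symmetry, the adjoint fields $Y^\pm\ge0$ of $\varphi^\pm$ have the same mean $\bar Y$. Let $S=\frac12(Y^++Y^-)$ and $S'=\frac12(Y^+-Y^-)$. Lemma 3.3, with $\beta=C\varrho^{1/2}$, gives
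$$\|S\|_4\lesssim\bar Y+k'\star\bar Y,\qquad\|S'\|_4\lesssim\sqrt g\,\varrho^{1/2}\,k'\star\bar Y.$$

2. Compare $R^\pm$ with $e^\alpha R^\psi$ by Duhamel's formula, and average over the sign. Since $(\varphi^\pm)^2=h^2+v^2\pm2hv$,
$$\bar Y_s(y)=e^{\alpha(t,s)}\mathbb ER^\psi(t,s)(x,y)-3g\int_s^te^{\alpha(u,s)}\sum_w\mathbb E\big[R^\psi(u,s)(w,y)J_u(w)\big]du,$$
where $J=v^2S+(h^2-\psi^2)S+2hvS'$. The term $v^2S$ is nonnegative and can be dropped for an upper bound. For the other terms we use Hölder's inequality, Proposition 3.6, Lemma 3.7 and step 1. For $s\ge1$ this yields
$$\bar Y_s\le C_de^{\alpha(t,s)}\Phi_{t-s}(x-\cdot)+Cg\int_s^te^{\alpha(u,s)}\varrho(u)\,\Phi_{u-s}*(\bar Y+k'\star\bar Y)_u\,du.$$

3. Let $G(s)=\exp\{\alpha(t,s)+\eta\int_s^t\varrho\}$, and let $M$ be the supremum of $\bar Y_s(y)/(G(s)\Phi_{t-s}(x-y))$ over $1\le s\le t$ and $y$. As $T\le T_\delta$, we have $G(u)\le2\langle u-s\rangle^{1/400}G(s)$ for $u\ge s$. Hence $k'\star(G\Phi)\lesssim G\Phi$, and step 2 gives
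$$M\le C_d+Cg\eta^{-1}M.$$
Thus $M\le2C_d$ for small $g$, and Lemma 3.3(a) gives (3.15).

4. Write $G_1(t,s)=\langle t-s\rangle^\eta e^{\alpha(t,s)+\eta\delta(t-s)}$. Use (3.2) for the first unit of time, and shift the time origin. For all data at time $s$, we obtain
$$\mathbb ER(t,s)(x,y)\le C_dG_1(t,s)\Phi_{t-s}(x-y).$$

5. Let $M'$ be the best constant in (3.6) for $t-s\le T$. For $s\le r\le u\le t$,
$$G_1(t,u)G_1(r,s)\le2\langle n_u\rangle^\eta\langle u-r\rangle^{1/400}G_1(t,s).$$
Step 4 and Lemma 3.4 therefore give $M'\le C_d+C\sqrt gM'$. We may take $A_0=2C_d$. ∎

### 3.5 Proof of Theorem 3.1

1. First take $p=10$ and $\eta=1/3200$. For $t-s\le T_\delta$ we have $G_1(t,s)\le4\langle t-s\rangle^{\gamma/4}$. Cutting an interval into four, we see that (3.6) up to length $T\le T_\delta$ implies $H(4T,\delta)$, provided $A\ge(4A_0)^4C_*^3$. Fix such an $A$, large enough for (3.2) to imply $H(2,\delta)$. There is no circularity, because $A_0$ does not depend on $A$.

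2. We locate $\lambda_c$ by nested intervals, as in the inductive lace expansion [13]. Let $f_n(\lambda_*)=2^n\mu_{2^n}$. We construct decreasing compact intervals $I_n$ on which $H(2^{n+1},0)$ holds and $|f_n|\le c_0$, with $f_n$ taking both values $\pm c_0$.

   By Lemma 3.5, $f_0=\lambda_*+O(g)$, which gives $I_0$. On $I_n$, Propositions 3.6 and 3.8 and step 1 give $H(2^{n+2},0)$. By (3.11), $f_{n+1}=2f_n+O(g)$ there. Thus $f_{n+1}$ takes values above $c_0$ and below $-c_0$, and we can choose $I_{n+1}\subset I_n$.

3. Take $\lambda_*=\lambda_c\in\bigcap_nI_n$. The sequence $f_n$ is bounded, so the recursion forces $f_0=O(g)$. Hence $\lambda_c=O(g)$. The conclusions of Proposition 3.6 now hold for all times.

4. For $\delta>0$, Proposition 3.8 and step 1 show that $H(T,\delta)$ implies $H(4T,\delta)$ whenever $1\le T\le T_\delta$. Hence $H(T_\delta,\delta)$ holds. A last application of Proposition 3.8, with the given $p$ and $\eta$, proves the theorem. ∎

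All results of Section 3.4 are now available up to time $T_\delta$.

## 4 Pitchfork bifurcation

### 4.1 Preliminaries

From now on, $s$ is fast time and $t=\varepsilon s$ is slow time. Thus $\lambda(s)=\lambda_c+\varepsilon s$ and $\alpha(s,r)=\varepsilon(s^2-r^2)/2$. Let $\alpha_-\le0$ and $\alpha_+\ge0$ be the contributions of negative and positive times to $\alpha$. Put

$$s_0=t_0/\varepsilon,\qquad s^\sharp=\sqrt{d|\log\varepsilon|/\varepsilon},\qquad\delta^\sharp=\varepsilon s^\sharp.$$

For small $\varepsilon$ we have $T_{\delta^\sharp}\ge s^\sharp/(1200d)$. We take $\delta_0\le1/12$ and $\eta$ small in terms of $d$.

**Lemma 4.1.** *For $s_0\le r\le s\le s^\sharp$,*

$$\|R(s,r)(x,y)\|_p\lesssim\langle s-r\rangle^{C_d\eta}\,e^{\alpha_-/2+(1+2\eta)\alpha_+}\,\Phi_{s-r}(x-y). \tag{4.1}$$

*For $\lambda\equiv\lambda_c-\delta$ with $0<\delta\le\delta_0$, the same holds at all times, with $\alpha_-=-\delta(s-r)$ and $\alpha_+=0$.*

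*Proof.* On an interval lying on one side of $0$, take $\delta=\max|\lambda-\lambda_c|$. Then $\delta$ times the length is at most $2|\alpha|$, so the exponent in (3.6) is at most $\alpha+2\eta|\alpha|$. The part of $[r,s]$ inside $[-s^\sharp,s^\sharp]$ is a union of at most $C_d$ such intervals to which (3.6) applies.

Cut the earlier part into intervals $[r',r'+T_\delta]$ with $\delta=\varepsilon|r'|$, and one shorter interval. Here $T_\delta\le|r'|/10$, so $\alpha\le-0.9\,\delta T_\delta$ on each full interval. By the definition of $T_\delta$, for small $\delta_0$,

$$C_*A_0\langle T_\delta\rangle^\eta e^{\eta\delta T_\delta}\le e^{0.3\,\delta T_\delta}.$$

Each full interval thus contributes a factor at most $e^{\alpha/2}$, including the constant from the convolution. The same argument applies to constant $\lambda$. ∎

For lower bounds we consider the mean total response

$$\mathfrak m(s,r)=\sum_x\mathbb ER(s,r)(x,0).$$

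Let $s_1<\dots<s_{n+1}=s$ have spacings at most $T_\delta$, with $|\lambda-\lambda_c|\le\delta$ on $[s_1,s]$. On each interval $[s_j,s_{j+1})$, define $h,v,\psi,\varrho$ as in Section 3.4, restarting at time $s_j$ from $\varphi^\pm=\pm\varphi_{s_j}$ and $\psi=0$.

**Lemma 4.2.** *For $r\in[s_1,s_2]$,*

$$\mathfrak m(s,r)\ge2^{-n}\exp\Big\{\alpha(s,r)-C_d^n\,g\int_r^s\big(\varrho(u)+\|v_u(0)\|_4^2\big)du\Big\}.$$

*Proof.*

1. Let $(B_u)$ be an independent random walk with generator $\Delta$ and $B_r=0$. Weight the joint law of noise and walk by $\exp\int_r^s(\lambda_c-3g\psi_u(B_u)^2)du$. The fields $\psi$ on different intervals are independent and translation invariant. So the total weight is a product of $n$ factors, each in $[\frac12,2]$. Let $\mathbb Q$ be the normalized measure.

2. By the Feynman–Kac formula and Jensen's inequality,
$$\mathfrak m(s,r)\ge2^{-n}\exp\Big\{\alpha(s,r)-3g\int_r^s\mathbb E_{\mathbb Q}\big[(h^2-\psi^2+v^2+2hv)_u(B_u)\big]du\Big\}.$$

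3. Reversing the sign of the noise on the interval containing $u$ preserves $\mathbb Q$ and changes the sign of $h_uv_u$. Hence this term has mean zero.

4. For any translation-invariant field $F$ built from the noise, Proposition 3.6(b) gives $|\mathbb E_{\mathbb Q}F(B_u)|\le C_d^n\|F(0)\|_2$. Apply this to the remaining terms, using Lemma 3.7(a). ∎

### 4.2 The behaviour for $t\le\sqrt\varepsilon$

*Proof of Theorem 2.2.*

1. Start from $\pm\varphi_{s_0}$, so that $\mathbb E\varphi_s=\frac12\mathbb E(\varphi_s^+-\varphi_s^-)$. At time $s_0+1$, the difference has first moment $O(g^{-1/2})$, by (3.5). The derivative of $\mathbb E[\varphi_s|\varphi_{s_0+1}=f]$ in $f$ is bounded by (4.1). For $s\ge s_0/2$ we have $\alpha_-\le1-3t_0^2/(8\varepsilon)$, and $e^{\alpha_+}$ is at most a power of $1/\varepsilon$. Hence, for small $\varepsilon$,
$$|\mathbb E\varphi_s(0)|\le e^{-t_0^2/8\varepsilon}\qquad(s_0/2\le s\le s^\sharp). \tag{4.2}$$

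2. Let $s_0/2\le s\le\varepsilon^{-1/2}$ and $\zeta=\zeta(\varepsilon s)$. Let $Y^x\ge0$ be the adjoint field with final time $s$ and $b=\mathbf 1_x$. The Clark–Ocone formula gives
$$\operatorname{Cov}(\varphi_s(0),\varphi_s(x))=\int_{s_0}^s\sum_z\mathbb E[Y_r^0(z)Y_r^x(z)]\,dr. \tag{4.3}$$
We claim that, with $\ell=s-r$ and some $c_d>0$,
$$\|Y_r^x(z)\|_2\lesssim e^{-c_d\ell/\zeta}\Phi_\ell(x-z). \tag{4.4}$$

3. To prove this, put $\delta=\varepsilon(|s|+2\ell)$. Then $\alpha(s,r)\le2-\delta\ell/8$ and $\delta\ell\ge\ell/\zeta-1$. There are three cases.
   - If $\ell<1$, use (3.2).
   - If $\ell\ge1$, $2\ell\le T_\delta$ and $s-2\ell\ge s_0$, condition on $\mathcal F_{s-2\ell}$ and use (3.15). Its prefactor is at most $2^\eta$.
   - Otherwise $2\ell>T_\delta$ or $\ell>|s_0|/4$. For small $\varepsilon$, either implies $\log\langle\ell\rangle\le800\,\delta\ell$. Since $\eta$ is small, the exponential in (4.1) absorbs the power of $\langle\ell\rangle$.

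4. By (4.3) and (4.4), the covariance is $\lesssim\int_0^\infty e^{-2c_d\ell/\zeta}\Phi_{2\ell}(x)\,d\ell$. Consequently,
$$\chi\lesssim\zeta,\qquad\chi\xi^2\lesssim\zeta^2,\qquad0\le\operatorname{Cov}(\varphi_s(0),\varphi_s(x))\lesssim(1+|x|)^{2-d}.$$

5. Summing (4.3) and using translation invariance and Jensen's inequality, we get $\chi\ge\int_{s_0}^s\mathfrak m(s,r)^2dr$. Apply Lemma 4.2 with $n=1$, $s_1=s-\zeta/6$ and $\delta=2/\zeta$. For $r\ge s-\zeta/12$, the exponent is bounded, by Lemma 3.7(b). Hence $\chi\gtrsim\zeta$.

6. By the pointwise bound of step 4, a ball whose radius is a small multiple of $\sqrt\zeta$ carries at most half of $\chi$. Here we use that $\zeta\ge1/\delta_0$ is large. Thus $\xi\gtrsim\sqrt\zeta$. ∎

*Proof of Theorem 2.1.* By (3.5) and Lemma 4.1, two solutions driven by the same noise approach each other exponentially fast in $L^2$ at each site, uniformly in their initial data. Solutions started at time $s_0\to-\infty$ therefore converge, and the limit defines the unique invariant law. Steps 2 to 6 above apply with constant $\delta$ and $\zeta=1/\delta$. Their bounds are uniform for large $|s_0|$ and pass to the limit. ∎

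### 4.3 Escape from the disordered state

*Proof of Theorem 2.3.* Let $Q$ be the cube of side $L$, and let a bar on $\varphi$ or $h$ denote the average over $Q$. We take $p\ge32/\kappa$, and $\eta$ small in terms of $d$ and $\kappa$.

1. *Proof of (a).* Let $0\le\theta\le\theta_*+\kappa$ and $s\le\sqrt{\theta|\log\varepsilon|/\varepsilon}$. Then $e^{2\alpha_+}\le\varepsilon^{-\theta}$, and $\alpha_+\le1$ for lags up to $1/\delta^\sharp$. By (4.1), the longer lags satisfy
$$\int_{s_0}^{s-1/\delta^\sharp}\sum_z\|R(s,r)(0,z)\|_p^2\,dr\lesssim\varepsilon^{1/2+\theta_*-\theta-C_d\eta}. \tag{4.5}$$
In (3.4) for $\bar\varphi_s$, the shorter lags contribute
$$\lesssim\int_0^\infty\langle\ell\rangle^{2\gamma}\big(L^{-d}\wedge\langle\ell\rangle^{-d/2}\big)d\ell\lesssim L^{2-d+4\gamma}\lesssim\varepsilon. \tag{4.6}$$
Taking $\theta=\theta_*-\kappa$ and using (4.2), we obtain
$$\|\bar X_t\|_p^2\lesssim\varepsilon^{1/2+\kappa/2}\qquad(t_0/2\le t\le t_-). \tag{4.7}$$
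Now use a grid of spacing $\varepsilon$ in fast time, which has $O(\varepsilon^{-2})$ points. By (3.1) and (3.5), the oscillation of $\bar X$ between consecutive points is $O(\sqrt\varepsilon)$ in $L^p$. By Markov's inequality, the probability in (a) is $O(\varepsilon^{p\kappa/8-2})=O(\varepsilon^2)$.

2. *Proof of (b).* For $t=\varepsilon s\in[\sqrt\varepsilon,t_+]$, restart at time $s-1/(2t)$ with $\delta=t$, and write $\varphi=h+v$. Lemma 3.7(b) gives $g\|v_s\|_6^2\lesssim t$. The field $h$ is centred given the data at the restart, so $\|\bar h_s\|_6^2\lesssim\varepsilon$ as in (4.6). Therefore
$$\|\bar X_t\|_6^2\le C_dt. \tag{4.8}$$

3. *Proof of (c).* Suppose that $\mathbb E\bar X_t^2<ct$ throughout $[t_-,t_+]$. We show that the response then keeps growing, which will contradict (b). Interpolating with (4.8), and using (4.7) before $t_-$, we get
$$\|\bar X_t\|_4^2\le C_d\,c^{1/4}\delta^\sharp\qquad(0\le t\le t_+). \tag{4.9}$$
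Put $\theta=\theta_*+\kappa$ and $s=t_+/\varepsilon$. Cut $[0,s]$ into $n\le C_d$ equal intervals, of length $T\le T_{\delta^\sharp}$, and restart on each as in Lemma 4.2.

4. Fix one interval, starting at $s_j$, and let
$$m_u=\mathbb E[\varphi_{s_j+u}|\mathcal F_{s_j}]=\mathbb E[v_{s_j+u}|\mathcal F_{s_j}],\qquad e(u)=\|v_{s_j+u}(0)\|_4.$$
The function $e$ is bounded, by (3.5). By (3.4) and Lemma 3.2,
$$e(u)^2\le2\|m_u(0)\|_4^2+C_dg\int_0^u\langle u-r\rangle^{-4}e(r)^2dr.$$
Integrating and absorbing gives $\int_0^Te^2\le4\int_0^T\|m_u(0)\|_4^2\,du$.

5. We estimate $m_u$ in two ranges. It depends only on the noise before $s_j$. So (3.4), (4.1), (4.2) and (4.5) give
$$\|m_u(0)\|_4^2\lesssim\langle u\rangle^{-2}+\varepsilon^{1/2-\kappa-C_d\eta}.$$
Since $\kappa\le1/20$, the integral of this over $u\le\varepsilon^{-2/5}$ is bounded.

   For larger $u$, compare $m_u(0)$ with its average over a translate of $Q$ containing $0$. Lemma 3.7(c) and the conditional Jensen inequality give
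$$\sqrt g\,\|m_u(0)\|_4\le\|\bar X_{\varepsilon(s_j+u)}\|_4+C_dL(\delta^\sharp+u^{-1}).$$
The square of the last term has bounded integral over $[\varepsilon^{-2/5},T]$. By (4.9), we conclude that
$$g\int_0^Te(u)^2du\le O(1)+C_d\,c^{1/4}|\log\varepsilon|.$$

6. Put $\iota=\eta+g+c^{1/4}$. Since $\int_0^s\varrho\le C_d|\log\varepsilon|$, Lemma 4.2 yields, for small $\varepsilon$,
$$\mathfrak m(s,r)\ge\varepsilon^{-\theta/2+C_d\iota}\qquad(0\le r\le\varepsilon^{-1/2}).$$
The nonnegative function $f_r(z)=|Q|^{-1}\sum_{x\in Q}\mathbb ER(s,r)(x,z)$ has total mass $\mathfrak m(s,r)$. By (4.1), its mass at distance more than $\rho$ from $Q$ is
$$\lesssim\varepsilon^{-\theta/2-C_d\eta}\big(\sqrt{s^\sharp}/\rho\big)^4.$$
For $\rho=\varepsilon^{-1/4-C_d'\iota}$, with $C_d'$ large enough, this is less than half the total.

7. The Clark–Ocone formula and the Jensen and Cauchy–Schwarz inequalities now give
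$$\operatorname{Var}\bar\varphi_s\ge\int_0^{\varepsilon^{-1/2}}\sum_zf_r(z)^2dr\gtrsim\varepsilon^{-1/2}\rho^{-d}\varepsilon^{-\theta+2C_d\iota}=\varepsilon^{1/2-\kappa+C_d''\iota}.$$
Choose $\eta$ and $c$, and then $\sigma_1$, so that $C_d''\iota\le\kappa/2$. Then $\mathbb E\bar X_{t_+}^2\gtrsim\sigma^2\varepsilon^{1/2-\kappa/2}$. Since $\sigma$ is fixed, this contradicts (b) as $\varepsilon\to0$. ∎

## Appendix

**Lemma A.1.** *The bound (3.5) holds for $g\le1$.*

*Proof.* For constant initial data and even $p$, let $z(t)=g\|\varphi_t(0)\|_p^2$. Apply Itô's formula to $\varphi_t(0)^p$. The Laplacian contributes a nonpositive term, by Hölder's inequality and translation invariance. Hence

$$z'\le(p-1)+2z-2z^2,$$

and $z(t)\le C_p(1+1/t)$, whatever the value of $z(0)$. Monotonicity extends this to bounded data, and truncation to all data. The Markov property gives the conditional form. ∎

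The next estimate is a "3P inequality" in the sense of [5].

**Lemma A.2.** $\Phi_u(x)\Phi_{u'}(y)\le C_d\,\Phi_{u+u'}(x+y)\,[\Phi_u(x)+\Phi_{u'}(y)]$.

*Proof.* We have $\Phi_u(x)\asymp\langle u\rangle^{-d/2}\wedge\langle u\rangle^2|x|^{-d-4}$. Moreover $u\vee u'\ge(u+u')/2$ and $|x|\vee|y|\ge|x+y|/2$. So the smaller factor on the left is at most $C_d\Phi_{u+u'}(x+y)$. ∎

**Lemma A.3.** *Let $\Pi(\ell)$, $0\le\ell\le T$, be invariant under the lattice symmetries, with $|\Pi(\ell)|\lesssim gk_\ell$. Let $\nu\in\mathbb R$ and $\mu=\nu+\int_0^T\sum_y\Pi(\ell)(y)\,d\ell$. There is $a=1+O(g)$ such that, with $q_u=p_{au}$, the kernel*

$$E_u=(1-a)\Delta q_u+\nu q_u+\int_0^u\Pi(\ell)*q_{u-\ell}\,d\ell$$

*satisfies $|E_u-\mu q_u|\lesssim g\langle u\rangle^{-3/2}\Phi_u$ for $u\le T$.*

*Proof.* We use the standard bounds $|\nabla^jq_u|\le C_d\langle u\rangle^{-j/2}\Phi_u$ for lattice differences of order $j\le4$. Put

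$$\pi_0(\ell)=\sum_y\Pi(\ell)(y),\qquad\pi_2(\ell)=\frac1{2d}\sum_y|y|^2\Pi(\ell)(y),$$

and define $a$ by $a\big(1+\int_0^T\ell\pi_0\,d\ell\big)=1+\int_0^T\pi_2\,d\ell$.

For $u\le1$ the claim is immediate, so let $u\ge1$. For $\ell\le u/2$, expand $q_{u-\ell}(x-y)$ to first order in $\ell$ and to second order in $y$, using symmetric differences. Odd and mixed terms cancel by symmetry, and we obtain

$$\Pi(\ell)*q_{u-\ell}=\pi_0q_u+(\pi_2-a\ell\pi_0)\Delta q_u+O\big(g\,\omega(\ell)\langle\ell\rangle^{-6/5}\langle u\rangle^{-3/2}\Phi_u\big).$$

To justify the error term, distinguish two regions. For $|y|\le\frac12(|x|\vee\sqrt u)$, the Taylor remainder is $\lesssim(|y|+\sqrt\ell)^3u^{-3/2}\Phi_u(x)$, and $\Phi_\ell$ has third moment $O(\langle\ell\rangle^{3/2})$. For the other $y$, the Taylor polynomial itself obeys this bound. There we also have $\Phi_\ell(y)\lesssim(\langle\ell\rangle/u)^2\Phi_u(x)$, which controls the exact term because $q$ has mass one.

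The times $\ell\in[u/2,u]$ contribute $O(gu^{-17/10}\Phi_u)$. Extending the integrals of $\pi_0$, $\pi_2$ and $\ell\pi_0$ from $[0,u/2]$ to $[0,T]$ costs the same. The coefficient of $q_u$ is then $\mu$, and that of $\Delta q_u$ vanishes by the choice of $a$. ∎
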